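\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Positivity of Hyperelliptic and Cyclic Hodge Integrals]{Binomial Positivity of Hyperelliptic and Cyclic Hodge Integrals with One Descendant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperelliptic Hodge integrals with one descendant and a fixed monomial in the $\lambda$ classes are polynomials in the genus. We prove Afandi's conjecture that these polynomials have nonnegative coefficients in the binomial basis, and we determine exactly which coefficients are nonzero. We extend the positivity and the resulting degree formula to cyclic covers of any order. The log-concavity part of Afandi's conjecture is proved only for the monomials $\lambda_i$ and $\lambda_i\lambda_1$.
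\end{abstract}
\maketitle

\section{Introduction}
Hodge integrals over spaces of cyclic covers of $\bP^1$ are the genus 0 twisted Gromov-Witten invariants of $\cB\bZ_m$. Any single one of them can be computed by Grothendieck-Riemann-Roch \cite{Chi,Tse}, and general formulas are given in \cite{Bay-Cad,CCIT}. These formulas have terms of both signs, so they say little about positivity.

In the hyperelliptic case, Afandi evaluated the integrals with one $\lambda$ class and one descendant \cite{Afa1}. In \cite{Afa2} he considered an arbitrary monomial of degree $N$ in the $\lambda$ classes. He showed that the normalized integrals are integer-valued polynomials in the genus $g$, with a degree bound quadratic in $N$. He conjectured that their coefficients in the basis $\binom gk$ are nonnegative and form a log-concave sequence.

In this paper we prove the nonnegativity for every monomial. More precisely, we show that the nonzero coefficients fill an explicit interval whose upper end is $2N$. We also treat covers with group $\bZ_m$ and arbitrary products of Schur classes of the Hodge eigenbundles. We do not prove the log-concavity in general. We obtain it for two infinite families of monomials, and the other cases remain open.

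\subsection{The hyperelliptic integrals}
For a vector $\gamma$ of at least three elements of $\bZ_m$ with sum zero, let $\Mbar_\gamma=\Mbar_{0,\gamma}(\cB\bZ_m)$ be the space of admissible $\bZ_m$-covers of genus 0 curves with monodromies $\gamma$. Let $\bar\psi$ be the descendant class of the coarse genus 0 curve at the last marked point.

For $m=2$, let
$$\Hbar_g=\Hbar^0_g=\Mbar_{(1^{2g+2})},\qquad \Hbar^1_g=\Mbar_{(1^{2g+2},0)}.$$
So $\bar\psi$ belongs to a Weierstrass point on $\Hbar^0_g$ and to a conjugate pair on $\Hbar^1_g$. For a homogeneous polynomial $\alpha$ of degree $N$ in the $\lambda$ classes and $\delta\in\{0,1\}$, define
$$D^\delta_\alpha(g)=2^{N+1}\int_{\Hbar^\delta_g}\alpha\,\bar\psi^{\,2g-1+\delta-N}.$$
Integrals with a negative power of $\bar\psi$ are zero. We set $D^\delta_1(0)=1$, and $D^\delta_\alpha(0)=0$ for $N>0$. Write
$$D^\delta_\alpha(g)=\sum_kc^\delta_k(\alpha)\binom gk .$$

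\begin{Theorem}
Let $\alpha=\lambda_{i_1}\cdots\lambda_{i_p}$ with $i_1\geq\cdots\geq i_p\geq1$ and $N=i_1+\cdots+i_p$. Then $c^\delta_k(\alpha)>0$ if
$$\max\left\{i_1,\left\lceil\frac{N+1}2\right\rceil\right\}\leq k\leq 2N,$$
and $c^\delta_k(\alpha)=0$ otherwise. The last nonzero coefficient is
$$c^\delta_{2N}(\alpha)=\frac{(2N)!}{i_1!\cdots i_p!}.$$
\end{Theorem}

\subsection{Cyclic covers}
Fix $m\geq2$. The Hodge bundle on $\Mbar_\gamma$ is the sum of the eigenbundles $E_1,\dots,E_{m-1}$ for the nontrivial characters of $\bZ_m$. Let $\lambda^{(j)}_i=c_i(E_j)$, and let $R$ be the graded polynomial ring over $\bQ$ on these symbols. We call an element of $R$ \emph{positive} if it is a nonnegative combination of products of Schur classes of the $E_j$. In particular, monomials are positive.

For $\alpha\in R$ homogeneous of degree $N$, $n\geq1$ and $s\in\bZ_m$, let
$$P_\alpha(n;s)=m\int_{\Mbar_{(s,1^n,-s-n)}}\alpha\,\bar\psi^{\,n-1-N}.$$
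Let $P_\alpha(0;s)$ be the constant term of $\alpha$. When $m=2$ we have
\begin{equation}\label{eqn:DP}
D^\delta_\alpha(g)=2^NP_\alpha(2g+\delta;1).
\end{equation}

\begin{Theorem}
Let $\alpha\in R$ be positive and homogeneous of degree $N$. For every $s\in\bZ_m$ and $0\leq r<m$, there are rational numbers $c_k\geq0$ such that
$$P_\alpha(mg+r;s)=\sum_{k=0}^{2N}c_k\binom gk\qquad\text{for all }g\geq0.$$
If $\alpha=\lambda^{(j_1)}_{i_1}\cdots\lambda^{(j_p)}_{i_p}$, then the degree is exactly $2N$, and
$$P_\alpha(n;s)=\prod_{a=1}^p\frac1{i_a!}\left(\frac{\theta_{j_a}^2n^2}2\right)^{i_a}+O(n^{2N-1}),
\qquad \theta_j=\frac{\min\{j,m-j\}}m.$$
\end{Theorem}

\subsection{Log-concavity}
A polynomial with nonnegative coefficients and only real zeros has log-concave coefficients, by Newton's inequalities. So the following theorem gives the whole of Afandi's conjecture for the monomials it covers.

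\begin{Theorem}
Let $\alpha=\lambda_i$ or $\alpha=\lambda_i\lambda_1$, where $i\geq1$. Then for $\delta=0,1$ the polynomial $\sum_kc^\delta_k(\alpha)x^k$ has only real zeros.
\end{Theorem}

The proofs start from the standard genus 0 topological recursion relation, in place of the localization recursions of \cite{Afa2}. Its coefficients are Hodge integrals without descendants, and these are nonnegative because the Hodge bundle is nef. The recursion shifts $g$ downward, which by itself destroys positivity in the binomial basis. We show in section 3 that the binomial coefficient accompanying each shift restores it.

\section{Moduli Spaces of Cyclic Covers}
\subsection{Moduli spaces and Hodge bundles}
If $\gamma$ has length $n$, the forgetful map $\Mbar_\gamma\to\Mbar_{0,n}$ has degree $1/m$ and is an isomorphism on coarse spaces \cite{ACV}. We use it to identify the rational cohomology rings. Then $m\int_{\Mbar_\gamma}$ becomes $\int_{\Mbar_{0,n}}$.

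The classes $\lambda^{(j)}_i$ are compatible with forgetting a marked point of trivial monodromy. On a boundary divisor, $E_j$ contains the sum of the corresponding bundles of the two components. The quotient records residues at the nodes and has trivial rational Chern classes. Therefore restriction to a boundary divisor is given by the ring homomorphism
$$\Delta:R\to R\otimes R,\qquad \Delta\lambda^{(j)}_i=\sum_{a+b=i}\lambda^{(j)}_a\otimes\lambda^{(j)}_b .$$
We write $\Delta\alpha=\sum\alpha'\otimes\alpha''$ with $\alpha'$ and $\alpha''$ homogeneous. If $\alpha$ is positive, the Littlewood-Richardson rule lets us take all $\alpha'$ and $\alpha''$ positive. If $\alpha$ is a monomial, we take them to be monomials.

\subsection{Integrals without descendants}
For $l\geq1$ let
$$A^s_l(\alpha)=m\int_{\Mbar_{(s,1^l,-s-l)}}\alpha .$$
This vanishes unless $\deg\alpha=l-1$, and $A^s_1(1)=1$.

\begin{lemma}\label{lem:nef}
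If $\alpha$ is positive, then $A^s_l(\alpha)\geq0$.
\end{lemma}
\begin{proof}
Pass to a finite cover of the moduli stack by a projective variety. The Hodge bundle of a complete family of nodal curves is nef \cite{Kol}, and hence so are its summands $E_j$. By the theorem of Fulton and Lazarsfeld, a top degree product of Schur classes of nef bundles has nonnegative integral. See \cite{Ful-Laz} for ample bundles and \cite[Chapter 8]{Laz} for the passage to nef bundles.
\end{proof}

\begin{lemma}\label{lem:average}
For $1\leq j\leq m-1$ we have $\frac1m\sum_{s\in\bZ_m}A^s_2(\lambda^{(j)}_1)=\theta_j^2$.
\end{lemma}
\begin{proof}
Let $B$ be the even function of period 1 which equals $t^2-t+\frac16$ on $[0,1]$. On a space with four marked points, the degree 1 part of Chiodo's formula \cite{Chi} reads
$$2m\int_{\Mbar_\gamma}\lambda_1^{(j)}=B(0)-\sum_{a=1}^4B(t_a)+\sum_{a=2}^4B(t_1+t_a),\qquad t_a=\frac{j\gamma_a}m .$$
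Take $\gamma=(s,1,1,-s-2)$. The terms which depend on $s$ are
$$-B\Big(\frac{js}m\Big)+2B\Big(\frac{j(s+1)}m\Big)-B\Big(\frac{j(s+2)}m\Big),$$
and their sum over $s$ is zero. The other terms give
$$B(0)-2B(\theta_j)+B(2\theta_j)=2\theta_j^2,$$
since $2\theta_j\leq1$.
\end{proof}

For $m=2$ and $h\geq1$, put
$$a_h(\alpha)=2^{2h-1}A^1_{2h}(\alpha)=2^{2h}\int_{\Hbar_h}\alpha .$$
We will use the evaluation of Faber and Pandharipande \cite{Fab-Pan},
\begin{equation}\label{eqn:FP}
\int_{\Hbar_h}\lambda_h\lambda_{h-1}=\frac{(2^{2h}-1)|B_{2h}|}{2h},
\end{equation}
where $B_{2h}$ is a Bernoulli number. In particular, $a_1(\lambda_1)=1$ and $a_2(\lambda_2\lambda_1)=2$.

\begin{lemma}\label{lem:strict}
Let $\alpha=\lambda_{i_1}\cdots\lambda_{i_p}$ have degree $2h-1$, with every $i_a\leq h$. Then $a_h(\alpha)>0$.
\end{lemma}
\begin{proof}
By Pieri's rule, $\alpha=\sum_\mu K_{\mu,i}\,s_\mu$, where $s_\mu=\det(\lambda_{\mu_a-a+b})$ and the $K_{\mu,i}$ are Kostka numbers. The partition $(h,h-1)$ dominates the partition formed by the $i_a$, so its Kostka number is positive. The Hodge bundle has rank $h$, so $s_{(h,h-1)}=\lambda_h\lambda_{h-1}$. This class has positive integral by (\ref{eqn:FP}), and the other terms are nonnegative by Lemma \ref{lem:nef}.
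\end{proof}

\section{Binomial Calculus}
Let $\cC$ be the cone of polynomials $f(g)=\sum_kc_k\binom gk$ with all $c_k\geq0$. The \emph{support} of $f$ is the set of $k$ with $c_k\neq0$. We have the identities
\begin{align}
(g+c)\binom gk&=(k+c)\binom gk+(k+1)\binom g{k+1},\label{eqn:mult}\\
\binom gj\binom{g-j}k&=\binom{j+k}j\binom g{j+k},\label{eqn:shift}\\
\sum_{v=0}^{g-1}\binom vk&=\binom g{k+1}.\label{eqn:sum}
\end{align}
So $\cC$ is preserved by multiplication by $g+c$ for $c\geq0$, by the map $f(g)\mapsto\binom gjf(g-j)$, and by summation.

\begin{lemma}\label{lem:key}
Let $Q$ be a function on $\bZ_{\geq0}$ such that $Q(mg+r)\in\cC$ for $0\leq r<m$. For $l\geq2$ define
$$F(n)=\binom{n-1}{l-1}Q(n-l)\quad(n\geq l),\qquad F(n)=0\quad(1\leq n<l).$$
Then $F(mg+\rho)\in\cC$ for $1\leq\rho\leq m$.
\end{lemma}
\begin{proof}
Write $\rho-l=r-mj$ with $0\leq r<m$. Then $j\geq0$. For $n=mg+\rho$ put $v=g-j$, so that $n-l=mv+r$. We have
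$$(l-1)!\binom{n-1}{l-1}=\prod_{b=r+1}^{mj+\rho-1}(mv+b).$$
The indices $b$ which are divisible by $m$ are exactly $m,2m,\dots,jm$. Their factors have product $m^jj!\binom gj$. Therefore
$$F(mg+\rho)=\binom gj\,\pi(v)\,Q(mv+r),$$
where $\pi$ is a positive constant times a product of factors $v+c$ with $c>0$. If we read $Q(mv+r)$ as a polynomial in $v$, this also holds for $0\leq g<j$, where both sides vanish. The lemma now follows from (\ref{eqn:mult}) and (\ref{eqn:shift}).
\end{proof}

For the hyperelliptic case we also need to follow the supports. Fix $\delta\in\{0,1\}$ and define
$$(T_hf)(g)=\sum_{u=h}^g\binom{2u-1+\delta}{2h-1}f(u-h).$$

\begin{lemma}\label{lem:support}
If $f\in\cC$ has support $[a,b]\cap\bZ$, then $T_hf\in\cC$ has support $[a+h,b+2h]\cap\bZ$.
\end{lemma}
\begin{proof}
Put $v=g-(h-1)$. Then
$$(T_hf)(g+1)-(T_hf)(g)=\frac{f(v)}{(2h-1)!}\prod_{c=1+\delta}^{2h-1+\delta}(2v+c).$$
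The factors with $c=2,4,\dots,2h-2$ give a positive multiple of $\binom g{h-1}$. By (\ref{eqn:mult}), multiplying $f$ by the other $h$ factors changes its support to $[a,b+h]\cap\bZ$. The identities (\ref{eqn:shift}) and (\ref{eqn:sum}) then translate the support by $h-1$ and by $1$ respectively.
\end{proof}

\section{Topological Recursion}
\subsection{The recursion}
\begin{lemma}\label{lem:TRR}
For $n\geq1$ we have
$$P_\alpha(n;s)=\sum_{l=1}^n\binom{n-1}{l-1}\sum A^s_l(\alpha')\,P_{\alpha''}(n-l;s+l).$$
\end{lemma}
\begin{proof}
Label the marked points $0,1,\dots,n,\infty$, and let $N=\deg\alpha$.

Suppose that $N<n-1$. On $\Mbar_{0,n+2}$ the class $\bar\psi$ is the sum of the boundary divisors which separate $\infty$ from both $0$ and $1$. Consider such a divisor with $l$ of the points $1,\dots,n$ on the component containing $0$. Here $1\leq l\leq n-1$, and there are $\binom{n-1}{l-1}$ choices for these points. The monodromies on the two components are $(s,1^l,-s-l)$ and $(s+l,1^{n-l},-s-n)$. Replacing one factor $\bar\psi$ by this sum of divisors gives the terms with $l<n$. The term with $l=n$ vanishes for degree reasons.

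Suppose that $N\geq n-1$. If $l<n$ and $A^s_l(\alpha')\neq0$, then $\deg\alpha''\geq n-l$, so $P_{\alpha''}(n-l;s+l)=0$. The term with $l=n$ is $A^s_n(\alpha)$, which equals $P_\alpha(n;s)$.
\end{proof}

\subsection{Proof of Theorem 2}
Fix $t\in\bZ_m$ and put $Q_\alpha(n)=P_\alpha(n;t-n)$. Taking $t=s+r$ gives $P_\alpha(mg+r;s)=Q_\alpha(mg+r)$, so it suffices to prove the theorem for $Q_\alpha$.

We use induction on $N$. For $N=0$ we have $Q_1(n)=1$. For $N>0$ we have $Q_\alpha(0)=0$. The term with $l=1$ in Lemma \ref{lem:TRR} is $Q_\alpha(n-1)$. Hence
\begin{equation}\label{eqn:diff}
W(n):=Q_\alpha(n)-Q_\alpha(n-1)=\sum_{l=2}^{N+1}\sum A^{t-n}_l(\alpha')\binom{n-1}{l-1}Q_{\alpha''}(n-l),
\end{equation}
where terms with $l>n$ are zero. In every nonzero term, $\alpha''$ is positive of degree $N-l+1<N$. The coefficient $A^{t-n}_l(\alpha')$ depends only on $n$ modulo $m$, and it is nonnegative by Lemma \ref{lem:nef}. So the induction hypothesis and Lemma \ref{lem:key} give $W(mg+\rho)\in\cC$ for $1\leq\rho\leq m$. By (\ref{eqn:sum}),
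$$Q_\alpha(mg+r)=\sum_{v=0}^{g-1}\sum_{\rho=1}^mW(mv+\rho)+\sum_{\rho=1}^rW(mg+\rho)$$
belongs to $\cC$.

By induction, the terms with index $l$ in (\ref{eqn:diff}) are $O(n^{2N+1-l})$. Thus $Q_\alpha(n)=O(n^{2N})$, and only $l=2$ contributes to the leading term.

Finally, let $\alpha=\prod_a\lambda^{(j_a)}_{i_a}$ and put $L=\prod_a(\theta_{j_a}^2/2)^{i_a}/i_a!$. In a term with $l=2$, we have $\alpha'=\lambda^{(j_a)}_1$ for some $a$, and $\alpha''$ is obtained by lowering $i_a$ by one. So by induction
$$W(n)=Ln^{2N-1}\sum_a\frac{2i_a}{\theta_{j_a}^2}A^{t-n}_2(\lambda^{(j_a)}_1)+O(n^{2N-2}).$$
By Lemma \ref{lem:average}, the sum over $a$ is a periodic function of $n$ with mean $2N$. Summing over $n$ gives $Q_\alpha(n)=Ln^{2N}+O(n^{2N-1})$. This proves Theorem 2.

\subsection{Proof of Theorem 1}
Let $m=2$. Suppose that $l\geq2$, and that $s=0$ or $s+l=0$ in $\bZ_2$. Then $\Mbar_{(s,1^l,-s-l)}$ has a marked point of trivial monodromy. Every class in $R$ is pulled back from a space of smaller dimension, so $A^s_l=0$.

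Lemma \ref{lem:TRR} therefore gives $P_\alpha(n;0)=P_\alpha(n-1;1)$ for $n\geq1$. In the recursion for $P_\alpha(n;1)$, only $l=1$ and the even values $l=2h$ occur. Using (\ref{eqn:DP}), we obtain for $g\geq1$
\begin{equation}\label{eqn:hyp}
D^\delta_\alpha(g)=D^\delta_\alpha(g-1)+\sum_{h=1}^g\binom{2g-1+\delta}{2h-1}\sum a_h(\alpha')D^\delta_{\alpha''}(g-h).
\end{equation}
Summing over $g$ and iterating, we get for $N>0$
\begin{equation}\label{eqn:words}
D^\delta_\alpha=\sum_{r\geq1}\ \sum_{\sum_a(2h_a-1)=N}(a_{h_1}\otimes\cdots\otimes a_{h_r})(\Delta_r\alpha)\ T_{h_1}\cdots T_{h_r}1,
\end{equation}
where $\Delta_r:R\to R^{\otimes r}$ is the iterate of $\Delta$. All the coefficients in (\ref{eqn:words}) are nonnegative. By Lemma \ref{lem:support}, $T_{h_1}\cdots T_{h_r}1$ has support $[G,2G]\cap\bZ$, where $G=h_1+\cdots+h_r\leq N$.

Let $g_0=\max\{i_1,\lceil(N+1)/2\rceil\}$. A nonzero term of (\ref{eqn:words}) has $G=(N+r)/2\geq(N+1)/2$. It also has $G\geq i_1$, because the Hodge bundle on $\Hbar_h$ has rank $h$. So the support of $D^\delta_\alpha$ is contained in $[g_0,2N]$.

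Conversely, let $g_0\leq G\leq N$ and put $h=N+1-G$. Then $2h-1\leq N$ and $h-1\leq N-i_1$. We claim that
$$\sum_a\min\{i_a,h\}\geq2h-1.$$
If $i_1\leq h$, the left side is $N$. If $i_1>h$, its first term is $h$, and the other terms add up to at least $\min\{N-i_1,h\}\geq h-1$.

So we can choose integers $0\leq i'_a\leq\min\{i_a,h\}$ with sum $2h-1$. By Lemma \ref{lem:strict}, $a_h(\prod_a\lambda_{i'_a})>0$. Since $a_1(\lambda_1)=1$, the term $T_hT_1^{N-2h+1}1$ has a positive coefficient in (\ref{eqn:words}). Its support is $[G,2G]\cap\bZ$. As $G$ varies, these sets cover $[g_0,2N]\cap\bZ$.

By Theorem 2 with $\theta_1=1/2$ and (\ref{eqn:DP}), the leading term of $D^\delta_\alpha$ is $g^{2N}/\prod_ai_a!$. This gives the value of $c^\delta_{2N}(\alpha)$ and completes the proof of Theorem 1.

\subsection{Proof of Theorem 3}
Fix $\delta$ and put $\nu_g=2g-1+\delta$. Write
$$e_i=D^\delta_{\lambda_i},\qquad f_i=D^\delta_{\lambda_i\lambda_1},$$
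$$C_i(x)=\sum_kc^\delta_k(\lambda_i)x^k,\qquad F_i(x)=\sum_kc^\delta_k(\lambda_i\lambda_1)x^k.$$

For $\alpha=\lambda_i$, only $h=1$ contributes to (\ref{eqn:hyp}). So $e_i=T_1e_{i-1}$, which recovers the formula of \cite{Afa1}:
$$\sum_ie_i(g)z^i=\Pi_g:=\prod_{u=1}^g(1+\nu_uz).$$
By (\ref{eqn:mult}) and (\ref{eqn:sum}),
\begin{equation}\label{eqn:Ci}
C_i=2x^2(1+x)C_{i-1}\left(\frac{C_{i-1}'}{C_{i-1}}+\frac{1+\delta}{2x}+\frac{1-\delta}{2(1+x)}\right).
\end{equation}
If the zeros of $C_{i-1}$ lie in $[-1,0]$, the bracket is a sum of simple fractions with nonnegative residues at points of $[-1,0]$. Its zeros then lie in $[-1,0]$ too. Since $C_0=1$, the zeros of every $C_i$ lie in $[-1,0]$. For $i\geq1$, formula (\ref{eqn:Ci}) also shows that $C_i(0)=0$, and that $C_i(-1)=0$ when $\delta=1$.

For $\alpha=\lambda_i\lambda_1$, only $h=1,2$ contribute. If $\Phi_g=\sum_{i\geq0}f_i(g)z^i$, then $\Phi_1=\nu_1$, and for $g\geq2$
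$$\Phi_g=(1+\nu_gz)\Phi_{g-1}+\nu_g\Pi_{g-1}+2\binom{\nu_g}3z^2\Pi_{g-2}.$$
The solution is $\Phi_g=\Pi_{g-1}(S_g+U_gz)$, where $S_g=g(g+\delta)$ and $U_g=\nu_g(g+\delta)(g-1)/3$. Indeed, after division by $\Pi_{g-2}$ the recursion amounts to the three identities
$$S_g-S_{g-1}=\nu_g,\qquad U_g-U_{g-1}=2S_{g-1},\qquad \nu_{g-1}U_g-\nu_gU_{g-1}=2\binom{\nu_g}3.$$
Since $\nu_ge_{i-1}(g-1)=e_i(g)-e_i(g-1)$, we get for $i,g\geq1$
\begin{equation}\label{eqn:fi}
f_i(g)=\frac{g+\delta}3\big((g-1)e_i(g)+(2g+1)e_i(g-1)\big).
\end{equation}

Put $y=x/(1+x)$. Then $\sum_g\binom gky^g=(1+x)x^k$ and $y\frac d{dy}=x(1+x)\frac d{dx}$. So the series
$$V=\sum_{g\geq1}\big((g-1)e_i(g)+(2g+1)e_i(g-1)\big)y^g$$
is the following polynomial in $x$:
$$V=x(1+3x)(1+x)C_i'+(3x^2+3x-1)C_i=x(1+3x)(1+x)C_i\,\phi,$$
where
$$\phi=\frac{C_i'}{C_i}-\frac1x+\frac{5/2}{x+1/3}-\frac{1/2}{x+1}.$$
The poles of $\phi$ are simple and lie in $[-1,0]$. Because $C_i(0)=0$, every pole other than $-1$ has a positive residue. Suppose that $\phi$ has $d$ poles. Then it has at least $d-2$ real zeros, one between any two consecutive poles other than $-1$. Its numerator has degree at most $d-1$, so all its zeros are real. Hence $V$ has only real zeros.

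If $\delta=0$, then (\ref{eqn:fi}) gives $3F_i=xV'$. If $\delta=1$, then $1+x$ divides $V$, and (\ref{eqn:fi}) gives
$$3F_i=(1+x)\left(\frac{xV}{1+x}\right)'.$$
In both cases $F_i$ has only real zeros by Rolle's theorem. This proves Theorem 3.

\section{Examples}
Take $\delta=0$, and represent $\sum_kc_k\binom gk$ by $\sum_kc_kx^k$. The operator $T_1$ sends the sequence $(c_k)$ to $((2k-1)c_{k-1}+(2k-2)c_{k-2})$. This gives
\begin{align*}
\lambda_1:&\quad x+2x^2,\\
\lambda_2:&\quad 3x^2+14x^3+12x^4,\\
\lambda_3:&\quad 15x^3+116x^4+220x^5+120x^6.
\end{align*}
The polynomial $T_21$ is represented by $x^2+8x^3+8x^4$. For $\alpha=\lambda_2\lambda_1$, formula (\ref{eqn:words}) reads $D^0_\alpha=3\,T_1^31+2\,T_21$. So we obtain
$$\lambda_2\lambda_1:\quad 2x^2+61x^3+364x^4+660x^5+360x^6 .$$
The support is $\{2,\dots,6\}$ and the last coefficient is $6!/2!$, as in Theorem 1.

Theorem 2 also compares different monomials. If the partition $(i_1,\dots,i_p)$ is dominated by $(j_1,\dots,j_q)$, then $\lambda_{i_1}\cdots\lambda_{i_p}-\lambda_{j_1}\cdots\lambda_{j_q}$ is a nonnegative combination of Schur classes. Hence
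$$c^\delta_k(\lambda_{i_1}\cdots\lambda_{i_p})\geq c^\delta_k(\lambda_{j_1}\cdots\lambda_{j_q})\qquad\text{for all }k.$$
The lists for $\lambda_2\lambda_1$ and $\lambda_3$ above are an instance.

\end{document}
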